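\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{thm}[defin]{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\GL}{\operatorname{GL}}
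\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\divi}{\operatorname{div}}

\title[The Degrees of the Finite Adjoint Maps]{The Geometry of Quintic Adjoints and the Degrees of the Finite Adjoint Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 14N10, 14H50, 14M12}

\begin{document}

\begin{abstract}
A rational polypol is a cycle of rational plane curves. Its adjoint is the unique curve of minimal degree through those singular points of the boundary that are not vertices. The map sending a polypol to its adjoint can be dominant and generically finite only for heptagons and for four-sided polypols of degree eight. Its degree was known for heptagons. We compute it in all remaining cases. For instance, a general plane quintic is the adjoint of exactly $93\,600$ polycons bounded by four conics, and of $1\,528\,800$ four-sided rational polypols altogether.

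Cutting a polypol at two vertices produces two arcs. We show that such cuts correspond to block forms of a symmetric linear determinantal representation of the adjoint. Five of the seven nonzero degrees then follow from B\'ezout's theorem in a plane. The other two are Chern numbers attached to the Scorza correspondence of the quintic.
\end{abstract}
\maketitle

\section{Introduction}

\emph{Polypols} are polygons whose sides may be algebraic curves. They go back to the work of Wachspress on finite elements \cite{Wac75,Wac16}, and those with rational sides are basic examples of positive geometries \cite{ABL17,KPR25}. A rational polypol of degree $d$ has a unique \emph{adjoint} curve of degree $d-3$, whose equation is the numerator of its canonical form.

It is natural to ask how many polypols share a given adjoint. For heptagons this question arose in \cite{KSS20}. The authors of \cite[\S4]{KPR25} defined an \emph{adjoint map} for every type of rational polypol and decided when it is dominant and generically finite. This can happen only for heptagons, whose adjoints are quartics, and for polypols of degree eight with four sides, whose adjoints are quintics. They found numerically that a general quartic is the adjoint of $864$ heptagons, and this was proven in \cite{APSW24}. To our knowledge, none of the degrees in the quintic cases has been determined.

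Adjoints are closely related to symmetric linear determinantal representations. A smooth adjoint carries a natural theta characteristic \cite{APSW24}, adjoints of polygons have tridiagonal representations \cite{BKP25}, and the polycons bounded by three conics with a given adjoint can be read off from its representations \cite{Bru26}.

\subsection{Outline of the Article}

Our main result is Theorem~\ref{thm:main}, which gives the degrees of all finite adjoint maps with quintic adjoint. Together with \cite{APSW24} it determines the degree of every dominant and generically finite adjoint map. We state it in Section~\ref{sec:polypols}, directly after the definitions, and collect background in Section~\ref{sec:prelim}.

Section~\ref{sec:gluing} translates the problem into one about symmetric $5\times5$ matrices. The outcome is Proposition~\ref{prop:gluing}, which also supplies the transversality needed to make intersection numbers enumerative. The counts are carried out in Section~\ref{sec:counts}. Three intersection numbers are evaluated in Appendix~\ref{app}. No computer calculation is used.

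\section{Polypols, Adjoints, and Adjoint Maps}\label{sec:polypols}

We work over $\C$. We write $V_i$ for the space of ternary forms of degree $i$ and $\cV(f)$ for the zero scheme of $f$. On a smooth plane curve $A$, the divisor cut out by $f$ is $f.A$, and $H$ is the class of a line.

\subsection{Polypols and their Adjoints}

\begin{defin}[Polypol]
Let $\bd=(d_1,\dots,d_k)$ with $k\ge2$, and read indices modulo $k$. A (rational) \emph{polypol} $\cP$ of type $\bd$ and degree $d=\sum d_i$ consists of
\begin{enumerate}
\item distinct irreducible rational plane curves $C_i$ of degree $d_i$, called \emph{sides},
\item distinct points $v_{i,i+1}$, called \emph{vertices}, in which $C_i$ and $C_{i+1}$ are smooth and meet transversally.
\end{enumerate}
It is \emph{nodal} if $C_\cP=\bigcup C_i$ has only nodes. The singular points of $C_\cP$ other than the vertices form the \emph{residual arrangement} $R(\cP)$. A \emph{polycon} is a polypol with all $d_i\le2$.
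\end{defin}

The polypols of type $\bd$ form a variety $Y_\bd$ of dimension $3d-k$, whose general member is nodal. It is irreducible, since a polypol is obtained by choosing the vertices and then maps $\pp^1\to\pp^2$ with prescribed values at $0$ and $\infty$.

\begin{prop}[{\cite[\S2.1]{KPR25}, \cite[Proposition 2.2]{APSW24}}]\label{prop:adjoint}
A nodal polypol $\cP$ of degree $d$ has $d(d-3)/2$ residual points. They lie on a unique curve $A_\cP$ of degree $d-3$, the \emph{adjoint} of $\cP$. If $A_\cP$ is smooth, then $C_\cP.A_\cP=2R(\cP)$, and $\theta_\cP=R(\cP)-3H$ is a theta characteristic on $A_\cP$ with $h^0(\theta_\cP)=0$.
\end{prop}

\subsection{Finite Adjoint Maps}

The \emph{adjoint map} $\alpha_\bd\colon Y_\bd\dashrightarrow\pp(V_{d-3})$ sends $\cP$ to $A_\cP$. Source and target have the same dimension exactly when $2k=d(9-d)$. As $2\le k\le d$, this means $(d,k)=(7,7)$ or $(8,4)$. In the first case the degree is $14\cdot864$ \cite{APSW24}, where the factor $14$ accounts for the labelings of a heptagon. In the second case there are eight types up to dihedral relabeling. We write $o_\bd$ for the order of the stabilizer of $\bd$ in the dihedral group of order eight.

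\begin{thm}\label{thm:main}
Let $A$ be a general plane quintic and let $\theta$ be any of its $2080$ even theta characteristics. Up to dihedral relabeling, the number of polypols $\cP$ of type $\bd$ with $A_\cP=A$ and $\theta_\cP=\theta$ is the number $\nu_\bd$ below. All of them are nodal. Consequently $A$ is the adjoint of $2080\,\nu_\bd$ polypols of type $\bd$, and $\deg\alpha_\bd=2080\,\nu_\bd\,o_\bd$.
\[
\begin{array}{c|r|r|c|c}
\bd&\nu_\bd&2080\,\nu_\bd&o_\bd&\deg\alpha_\bd\\ \hline
(2,2,2,2)&45&93\,600&8&748\,800\\
(1,2,1,4)&60&124\,800&2&249\,600\\
(1,1,1,5)&90&187\,200&2&374\,400\\
(1,1,3,3)&90&187\,200&2&374\,400\\
(1,2,3,2)&90&187\,200&2&374\,400\\
(1,1,2,4)&180&374\,400&1&374\,400\\
(1,2,2,3)&180&374\,400&1&374\,400\\
(1,3,1,3)&0&0&4&\text{not dominant}
\end{array}
\]
\end{thm}

\begin{rem}
The question of which adjoint maps are dominant and generically finite is the subject of \cite[Theorem 4.2]{KPR25}. Our proof does not use that result.
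\end{rem}

\subsection{Arcs}\label{sec:arcs}

An \emph{arc} of type $(d_1,\dots,d_j)$ and degree $e=\sum d_i$ is a chain of rational curves $C_1,\dots,C_j$ of these degrees, with \emph{inner vertices} $v_{i,i+1}$ for $1\le i<j$, and with two \emph{end points}, one on $C_1$ and one on $C_j$. We identify an arc with its reversal. Its \emph{chord} is the line through the end points. Its \emph{residual points} are the singular points of $\bigcup C_i$ other than the inner vertices.

The arcs of a given type form an irreducible family of dimension $3e-j+2$. A general arc is determined up to finitely many choices by its curve and its chord.

Cutting a polypol at two vertices gives two arcs. Conversely, two arcs with common end points can be glued. Since $\GL_3$ is transitive on pairs of distinct points, general polypols are the same as gluings of general arcs with given end points. In such a gluing the two curves meet on the chord only in the end points. Indeed, the stabilizer of the end points moves all other points of the chord.

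\section{Preliminaries on Determinantal Representations}\label{sec:prelim}

A \emph{symmetric linear determinantal representation} (symmetric LDR) of a plane curve $C$ is a symmetric matrix $M$ of linear forms with $C=\cV(\det M)$. The matrices $M$ and $T^\top MT$, for $T$ constant and invertible, are called \emph{equivalent}. The following result goes back to Dixon \cite{Dix02}.

\begin{thm}[{\cite[Proposition 4.2]{Bea00}, \cite[\S4.1]{Dol12}}]\label{thm:dixon}
Let $C$ be a smooth plane curve of degree $\delta\ge2$. The exact sequence
\[
0\to\cO_{\pp^2}(-1)^\delta\xrightarrow{\;M\;}\cO_{\pp^2}^\delta\to\theta(1)\to0
\]
defines a bijection between equivalence classes of symmetric LDRs $M$ of $C$ and theta characteristics $\theta=\theta_M$ with $h^0(\theta)=0$. On $C$ one has $M^\adj=\sigma\sigma^\top$, where the entries of $\sigma$ form a basis of $H^0(\theta(1))$. For every $x\in C$ the vector $\sigma(x)$ spans the line $\ker M(x)$.
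\end{thm}

The sequence also shows that $V_1\otimes H^0(\theta(1))\to H^0(\theta(2))$ is onto. Moreover $M$ has finite stabilizer, because the endomorphisms of $\theta$ are scalars.

\begin{lem}\label{lem:2080}
A smooth plane quintic has exactly $2080$ classes of symmetric LDRs.
\end{lem}

\begin{proof}
The genus is six, so there are $2^5(2^6+1)=2080$ even theta characteristics. Suppose that an effective theta characteristic $D$ has $h^0(D)\ge2$. The canonical class is $2H$, so $D$ lies on two distinct conics. As $\deg D=5$, they share a line, and this line contains a subdivisor of $D$ of degree four. Hence $D\sim H-x+y$. Now $2D\sim2H$ forces $x=y$, since the curve is not hyperelliptic. So $h^0(D)=3$ is odd.
\end{proof}

Let $\cM$ be the $45$-dimensional space of symmetric $5\times5$ matrices of linear forms. Over a smooth quintic, the fiber of $M\mapsto\cV(\det M)$ consists of $2080$ orbits of dimension $25$. Hence a $\GL_5$-invariant property of the general $M\in\cM$ holds for \emph{all} symmetric LDRs of a general quintic. It therefore suffices to prove Theorem~\ref{thm:main} for $A=\cV(\det M)$ and $\theta=\theta_M$ with $M$ general.

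We will also need the \emph{Scorza correspondence} \cite[\S5.5]{Dol12}, which was used to count heptagons in \cite{APSW24}. Let $A$ be a smooth quintic and $h^0(\theta)=0$. The bundle $\theta\boxtimes\theta$ on $A\times A$ has no cohomology, and $(\theta\boxtimes\theta)(\Delta)$ is trivial on the diagonal $\Delta$. So $(\theta\boxtimes\theta)(\Delta)$ has a unique section $s$ up to scalars. Its divisor $S$ is symmetric and disjoint from $\Delta$. The fiber $S_p$ of $S$ over $p\in A$ is the unique member of $|\theta+p|$ and has degree six. We regard $s(p,\cdot)$ as a rational section of $\theta$ with divisor $S_p-p$.

\section{Gluing Arcs with Block Matrices}\label{sec:gluing}

We first bring $M$ into block form. We then attach arcs to the blocks, and finally show that gluing these arcs produces each polypol with adjoint $\cV(\det M)$ and theta characteristic $\theta_M$.

\subsection{Splittings}

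\begin{defin}[Splitting]
Let $(e_1,e_2)$ be $(4,4)$ or $(3,5)$. A \emph{splitting} of $M\in\cM$ of type $(e_1,e_2)$ is an ordered pair of subspaces $W_1,W_2\subset\C^5$ with $\dim W_i=e_i-2$, with $W_1\cap W_2=0$, and with $w_1^\top Mw_2=0$ for all $w_i\in W_i$.
\end{defin}

In a basis adapted to a splitting we have
\begin{equation}\label{eq:block}
M=\begin{pmatrix}N_1&0&n_1\\0&N_2&n_2\\n_1^\top&n_2^\top&m\end{pmatrix},
\qquad
\alpha:=\det M=m\beta_1\beta_2-g_1\beta_2-g_2\beta_1,
\end{equation}
where $\beta_i=\det N_i$ and $g_i=n_i^\top N_i^\adj n_i$. Let $R_i\subset\pp^2$ be the scheme defined by the maximal minors of $(N_i\,|\,n_i)$, that is, by $\beta_i$ and the entries of $N_i^\adj n_i$. Note that $\beta_i$, $g_i$ and $\alpha$ vanish on $R_i$.

\begin{lem}\label{lem:20}
A general $M\in\cM$ has exactly $20$ splittings of type $(4,4)$, and each of them gives a general block matrix \eqref{eq:block}.
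\end{lem}

\begin{proof}
On $\mathrm{Gr}(2,5)^2$, with tautological bundles $\cU_1,\cU_2$, the matrix $M$ defines a section of the rank $12$ bundle $\cU_1^*\otimes\cU_2^*\otimes V_1$. If $W_1\ne W_2$, then $W_1\otimes W_2\to\Sym^2\C^5$ is injective, so vanishing at $(W_1,W_2)$ imposes $12$ independent linear conditions on $M$. On the six-dimensional diagonal it imposes nine. The incidence scheme thus consists of a smooth irreducible variety of dimension $45$ and a part of dimension $42$. For general $M$ the zero scheme is therefore reduced and avoids any given subset of the incidence scheme of smaller dimension. Its length is the top Chern number, which is $20$ by Appendix~\ref{app:20}.
\end{proof}

For type $(3,5)$ we write $N_1=(a)$ and $n_1=(u)$, and we drop the index from $N_2,n_2,\beta_2,g_2,R_2$. Then $\alpha=(am-u^2)\beta-ag$.

\begin{lem}\label{lem:35}
Let $A=\cV(\det M)$ be smooth. The splittings of type $(3,5)$ are parametrized by the points $p\in A$ via $W_1=\ker M(p)$. For the splitting at $p$ we have $\cV(a,u)=\{p\}$, the line $a$ is tangent to $A$ at $p$, and the following hold.
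\begin{enumerate}
\item $R=S_p$, and no conic contains $R$. On $A$, the quotient $\beta/a$ is a scalar multiple of $s(p,\cdot)^2$.
\item The map $(l,c)\mapsto c\beta-lg$ is an isomorphism from $V_1\oplus V_2$ onto the space $K_p$ of quintic forms vanishing on the divisor $2R$ of $A$.
\item The congruence $F\equiv\phi(F)\,\alpha \pmod{\cI_R^2}$ defines a surjection $\phi\colon K_p\to H^0(\cO_R)$. Its kernel is $H^0(\cI_R^2(5))$, which has dimension three.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v$ span $\ker M(p)$. The linear map $x\mapsto M(x)v$ has rank two, because $A$ contains no line. Let $W_2$ be the annihilator of its image. The form $v^\top Mv$ is proportional to the differential of $\alpha$ at $p$, so $v\notin W_2$. Conversely, for any splitting with $W_1=\C v$, the map $x\mapsto M(x)v$ has rank at most two, and its kernel is a point $p\in A$. Both constructions work in families.

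(1) Let $y=(-N^\adj n,\beta)$ be the vector of maximal minors of $(N\,|\,n)$. The last column of $M^\adj$ is $(-u\beta,\,ay)$. Hence on $A$ we have
\[
\sigma_5\cdot(\sigma_2,\dots,\sigma_5)=ay,\qquad\text{in particular}\quad\sigma_5^2=a\beta .
\]
So $R$ is a divisor on $A$. Being finite, it has the Hilbert--Burch resolution
\[
0\to\cO(-4)^3\to\cO(-3)^4\to\cI_R\to0 .
\]
Thus $R$ has degree six and lies on no conic. The sections $\sigma_2,\dots,\sigma_5$ have $p$ as their only common zero. Comparing degrees gives $a.A+R=\divi\sigma_5+p$. Therefore $R\sim\theta+p$ and $\beta.A-a.A=2R-2p$.

(2) By (1), $\beta$ vanishes on $2R$. So does $g$, because $ag=(am-u^2)\beta$ on $A$ and $(am-u^2).A\ge2p$. The forms $\beta$ and $g$ are coprime, since $\alpha$ is irreducible. Hence the map is injective. It is onto because $\dim K_p=1+h^0(A,3H-2p)=9$.

(3) Locally $\cI_R=(\alpha,z^h)$, where $z$ restricts to a local parameter on $A$. The elements of $K_p$ are the quintics in $(\alpha,z^{2h})$. So $\phi$ is well defined and has the stated kernel. Since $\cI_R$ is locally generated by a regular sequence, the symmetric square of its resolution is exact:
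\[
0\to\cO(-8)^3\to\cO(-7)^{12}\to\cO(-6)^{10}\to\cI_R^2\to0 .
\]
Hence $H^0(\cI_R^2(5))\cong H^2(\cO(-3))^3=\C^3$. Surjectivity follows from $9-3=6$.
\end{proof}

\subsection{Arcs from Blocks}\label{sec:models}

Consider a single block $(N,n)$, with $N$ symmetric of size $e-2$, and its data $\beta,g,R$. Put $B=\cV(\beta)$. We use the following open sets $\cH_e$ of blocks:
\begin{itemize}
\item $\cH_3$: the entries $a,u$ are linearly independent;
\item $\cH_4$: the conic $B$ is smooth and $R$ consists of three distinct points;
\item $\cH_5$: the block occurs in a matrix \eqref{eq:block} defining a smooth quintic.
\end{itemize}
Let $\cA_e$ be the set of all $(N,n,l,c)\in\cH_e\times V_1\times V_2$ such that $l\ne0$, $l\nmid c$, and
\[
F:=c\beta-lg\in H^0(\cI_R^2(e)).
\]
We will view $\cV(F)$ as an arc with chord $\cV(l)$, end points $\cV(l,c)$ and residual points $R$.

If $e\ge4$ and $B$ is smooth, then $N^\adj=\rho\rho^\top$ on $B$ by Theorem~\ref{thm:dixon}. So $R=\divi(n^\top\rho)$ and $g.B=2R$. For general $n$, the divisor $R$ is a general member of $|\theta_N(2)|$. In all three cases, for smooth $B$ and $l\neq0$ not a multiple of $\beta$,
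\begin{equation}\label{eq:FB}
F.B=2R+l.B .
\end{equation}
We now describe $\cA_e$ and define reduced closed subvarieties $\cA_\bd\subset\cA_e$ for the types of arcs that we need. We put $\cA_{(e)}=\cA_e$.

\smallskip\noindent\textbf{Cubic arcs.}
Here $R=\{p\}$ and $F=ca-lu^2$. The condition on $F$ reads $c(p)=0$. Every cubic singular at $p$ arises, and it determines $(l,c)$ up to adding multiples of $(a,u^2)$. We define $\cA_{(1,1,1)}$ by requiring $F=Q\ell$, where $Q$ is a quadratic form singular at $p$ and $\ell$ is linear.

\smallskip\noindent\textbf{Quartic arcs.}
The cubic $g$ is tangent to $B$ in three non-collinear points. So there is a unique $\mu\in V_1$ such that $\tau=g-\mu\beta$ is singular in these points. Then $\tau$ is the triangle spanned by $R$, and
\begin{equation}\label{eq:quartic}
F=(c-l\mu)\beta-l\tau .
\end{equation}
The condition on $F$ says that $c-l\mu$ vanishes on $R$. The map $(l,c)\mapsto F$ is injective, so it identifies these pairs with the six-dimensional space of quartics singular on $R$. If $\tau=x_0x_1x_2$, these quartics are the quadratic forms $\widehat F$ in $x_1x_2,\,x_0x_2,\,x_0x_1$. We define $\cA_\bd$ by the following conditions on the conic $\widehat F\in\pp^5$.
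\begin{equation}\label{eq:table}
\begin{array}{c|l|c}
\bd&\text{condition on }\widehat F&\text{degree in }\pp^5\\ \hline
(4)&\text{none}&1\\
(2,2)&\text{singular}&3\\
(1,3)&\text{contains a coordinate point}&3\\
(1,2,1)&\text{contains two coordinate points}&3\\
(1,1,2)&\text{singular and contains a coordinate point}&9
\end{array}
\end{equation}

\noindent\textbf{Quintic arcs.}
By Lemma~\ref{lem:35}, the pairs $(l,c)$ with $F\in H^0(\cI_R^2(5))$ form a vector bundle of rank three over $\cH_5$. For $r,r'\in R$ with $r+r'\le R$, let $\ell_{rr'}$ be the line spanned by $r+r'$. Let $q_r$ be the conic through $R-r$; it is unique because no conic contains $R$. We define $\cA_{(2,1,2)}$ as the closure of the locus where $(N,n)$ is general and $F$ is a scalar multiple of some $\ell_{rr'}q_rq_{r'}$.

\smallskip
In each case $\cA_e$ is open in a vector bundle over $\cH_e$, and
\[
\dim\cA_3=6+8=14,\qquad\dim\cA_4=15+6=21,\qquad\dim\cA_5=27+3=30 .
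\]
If $\bd$ has $j$ entries, then $\cA_\bd$ has pure codimension $j-1$, and each of its components dominates $\cH_e$. All $\cA_\bd$ are invariant under the group $\Gamma=\GL_3\times(\C^*)^2$. It acts by changes of coordinates, by $(l,c)\mapsto(tl,tc)$, and by $(n,c)\mapsto(tn,t^2c)$.

\begin{lem}\label{lem:models}
For each of the above types $\bd$, a general point of any component of $\cA_\bd$ defines a general arc of type $\bd$, with curve $\cV(F)$, end points $\cV(l,c)$ and residual points $R$.
\end{lem}

\begin{proof}
It suffices to show that $F$ and $l$ are general for the given component degrees, and to locate the vertices. Since $F=c\beta$ on $\cV(l)$, the points of $\cV(l,c)$ are the points of $\cV(l,F)$ that remain after removing $l.B$.

Let $e=3$. Then $F$ is a general nodal cubic or a general triangle, singular at $p$, and $a$ is a general line through $p$. By \eqref{eq:FB}, the line $l$ passes through the third point of $\cV(a,F)$. It is general among such lines, because we may add multiples of $a$ to it. In the case of a triangle $Q\ell$, the third point lies on $\ell$. So there is one end point on each line of $Q$.

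Let $e=4$. We pull back $\widehat F$ by the standard Cremona transformation. In the order of \eqref{eq:table}, the curve $\cV(F)$ is
\begin{itemize}
\item a rational quartic;
\item two conics through $R$;
\item a side of $\tau$ and a cubic with a node at the opposite point of $R$;
\item two sides of $\tau$ and a conic through the two points opposite to them;
\item a side of $\tau$, a line through the opposite point, and a conic through $R$.
\end{itemize}
These curves depend on $12-j$ parameters, so they are general. Their nodes outside $R$ link the components into a chain of type $\bd$. The conic $B$ corresponds to a general line, which meets $\widehat F$ in two general points, one on each component if $\widehat F$ is singular. By \eqref{eq:FB} the corresponding points of $\cV(F)$ span $l$. So $l$ is general, and the other two points of $\cV(l,F)$ lie on the two ends of the chain.

Let $e=5$. For general $(N,n)$ the cubic $B$ is smooth and $\theta_N=\varepsilon$ is a nontrivial $2$-torsion class. The divisor $R$ is general in $|2H+\varepsilon|$, so any five of its points are general on $B$. Hence the blow-up of $\pp^2$ in $R$ is a smooth cubic surface. On it, the quintics singular on $R$ form a base point free net of twisted cubics. The linear map $F\mapsto l$ on this net is bijective, since $c\beta\in\cI_R^2$ would make $c$ a conic through $R$. Thus for $\bd=(5)$ the quintic $F$ is irreducible and rational, and $l$ avoids $R$.

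For $\bd=(2,1,2)$ we have $q_r.B=R-r+r^*$, where $r^*\sim r+\varepsilon$. If $\ell_{rr'}.B=r+r'+x$, then \eqref{eq:FB} gives
\begin{equation}\label{eq:chord}
l.B=x+r^*+r'^*.
\end{equation}
So $l$ again avoids $R$. The three points \eqref{eq:chord} lie on the three different components, which leaves one end point on each conic. The nodes outside $R$ join the line to each of the conics.

In both cases $(F,l)$ determines $R$ and $l.B$ up to finitely many choices. These in turn determine $B$, because a pencil of cubics through both would contain $l$ times a conic through $R$. The pairs $(B,R)$ depend on $9+5$ parameters. So the pairs $(F,l)$ depend on $16$ parameters for $\bd=(5)$, and on $14$ for $\bd=(2,1,2)$. These are the dimensions of the families of all arcs of these types.
\end{proof}

\subsection{Gluing}

Consider a block matrix \eqref{eq:block} and forms $l\in V_1$ and $c_1,c_2\in V_2$ with $c_1+c_2=lm$. Put $F_i=c_i\beta_i-lg_i$. Expanding gives
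\begin{equation}\label{eq:add}
l\alpha=\beta_1F_2+\beta_2F_1 .
\end{equation}
This is a matrix form of Wachspress' additivity of adjoints \cite[Theorem 5.1]{Wac16}. The technique of combining additivity with a symmetric LDR, so as to recover the boundary from the matrix, is used for polycons in \cite[\S4]{Bru26}; see \cite{BKP25} for polygons.

\begin{defin}[Solution]
A \emph{solution} of type $(\bd_1|\bd_2)$ for $M$ consists of a splitting and a triple $(l,c_1,c_2)$, taken up to scaling, such that $c_1+c_2=lm$ and $(N_i,n_i,l,c_i)\in\cA_{\bd_i}$ for $i=1,2$.
\end{defin}

This does not depend on the adapted basis. Up to scalars, another basis replaces $g_i$ by $g_i+\mu_i\beta_i$ and $m$ by $m+\mu_1+\mu_2$, for some linear forms $\mu_i$. Replacing $c_i$ by $c_i+l\mu_i$ then gives the same curves $\cV(F_i)$.

\begin{prop}\label{prop:gluing}
Assume that $\bd_1$ and $\bd_2$ have four entries in total, and let $M$ be general. The scheme of solutions of type $(\bd_1|\bd_2)$ is finite and reduced. Its points correspond bijectively to the unlabeled polypols $\cP$ with $A_\cP=\cV(\det M)$ and $\theta_\cP=\theta_M$, together with a cut of $\cP$ into a first arc of type $\bd_1$ and a second arc of type $\bd_2$. These polypols are nodal.
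\end{prop}

\begin{proof}
\emph{Transversality.} Let $\cE$ be the six-dimensional variety of pairs $(l,\bar c)$, where $0\ne l\in V_1$ and $0\ne\bar c\in V_2/lV_1$. It consists of two $\Gamma$-orbits. In the open one $\bar c$ has distinct roots, and the other one has codimension one.

By Lemma~\ref{lem:models}, every component of $\cA_{\bd_i}$ dominates $\cE$. By homogeneity, all fibers of $\cA_{\bd_i}\to\cE$ have dimension at most $\dim\cA_{\bd_i}-6$. Over the open orbit, the smooth locus of $\cA_{\bd_i}$ is smooth over $\cE$, by generic smoothness and homogeneity.

Let $\cJ$ be the fiber product of $\cA_{\bd_1}$ and $\cA_{\bd_2}$ over $\cE$, formed with the maps $(l,\bar c_1)$ and $(l,-\bar c_2)$. Setting $m=(c_1+c_2)/l$ identifies $\cJ/\C^*$ with the scheme of block matrices together with a solution. By the above, $\cJ$ has dimension at most
\[
\dim\cA_{e_1}+\dim\cA_{e_2}-2-6 ,
\]
which is $34$ for type $(4,4)$ and $36$ for type $(3,5)$. The preimage of a nowhere dense subset of either factor has dimension less than this bound. Therefore, outside a subset of dimension less than the bound, $\cJ$ is smooth. Moreover, by Lemma~\ref{lem:models} and homogeneity, a general point of each component attaining the bound gives two general arcs with common end points. It thus gives a general polypol.

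The pairs $(W_1,W_2)$ depend on $12$ or $10$ parameters, respectively. So the scheme of all matrices $M$ with a solution has dimension at most $12+33=10+35=45=\dim\cM$. By generic smoothness, its fiber over a general $M$ is finite and reduced. This fiber avoids the subsets of smaller dimension, so each solution gives a nodal polypol $\cP$ as in Section~\ref{sec:arcs}.

\emph{The adjoint.} The residual points of such a $\cP$ are those of $R_1$, of $R_2$, and of $\cV(F_1,F_2)\setminus\cV(l)$. By \eqref{eq:add}, $\alpha$ vanishes at all of them. Also $\alpha\ne0$, since $F_1$ and $F_2$ are coprime. So $A_\cP=\cV(\alpha)$. If this curve is smooth, then $\sigma_5^2=\beta_1\beta_2$ on it, and \eqref{eq:add} gives
\[
F_1F_2=-(\sigma_5F_1/\beta_1)^2 .
\]
Hence $R(\cP)=\divi(\sigma_5F_1/\beta_1)\sim\theta_M+3H$, that is, $\theta_\cP=\theta_M$.

\emph{Surjectivity.} The varieties of polypols in question have dimension $20$. So a polypol whose adjoint is a general quintic is itself general, and so are its arcs. By Lemma~\ref{lem:models} the arcs come from points of $\cA_{\bd_1}$ and $\cA_{\bd_2}$, and after scaling from a point of $\cJ$. By the previous paragraph, the corresponding block matrix represents $(A_\cP,\theta_\cP)$. By Theorem~\ref{thm:dixon} it is equivalent to $M$.

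\emph{Injectivity.} The cut polypol determines $R_1$ and $R_2$. For $r\in R_i$, a left kernel vector of $(N_i\,|\,n_i)(r)$ lies in $W_i$ and spans $\ker M(r)$. Distinct points of $A$ have distinct kernels, since $A$ contains no line. So these kernels span $W_i$ if $e_i\le4$. For type $(3,5)$, the space $W_1$ determines $W_2$. Thus the splitting is determined. Finally, $F_2$ determines $(l,c_2)$.
\end{proof}

\section{Counting Polypols}\label{sec:counts}

Throughout this section $M\in\cM$ is general, $A=\cV(\det M)$ and $\theta=\theta_M$.

\subsection{Two Quartic Arcs}

\begin{prop}\label{prop:44}
We have $\nu_{(2,2,2,2)}=45$, $\nu_{(1,2,1,4)}=60$, $\nu_{(1,1,3,3)}=90$, $\nu_{(1,1,2,4)}=\nu_{(1,2,2,3)}=180$, and $\nu_{(1,3,1,3)}=0$.
\end{prop}

\begin{proof}
Fix one of the $20$ splittings from Lemma~\ref{lem:20}. Using \eqref{eq:quartic}, replace $g_i$ by the triangle $\tau_i$, replace $c_i$ by $c_i-l\mu_i$, and replace $m$ by $m-\mu_1-\mu_2$. Then $R_1\cup R_2$ consists of six general points and $m$ is a general line. Let
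\[
\Pi=\{(l,c_1,c_2)\;:\;c_1+c_2=lm,\ c_i\text{ vanishes on }R_i\}.
\]
The six points impose independent conditions on conics. So $l$ determines $c_1$ and $c_2$ and may be chosen freely. Thus $\pp(\Pi)$ is a plane, and each $\widehat F_i$ embeds it linearly in $\pp^5$.

No point of $\pp(\Pi)$ has $l\mid c_1$. Otherwise $c_i=lm_i$ with $m=m_1+m_2$, where $m_i$ vanishes on $R_i\setminus\cV(l)$. Neither $m_i$ is zero, because $m$ misses all six points. Hence $l$ meets both $R_1$ and $R_2$, necessarily in one point each. So $m_i$ is a side of $\tau_i$. But the general line $m$ does not pass through the intersection of a side of $\tau_1$ and a side of $\tau_2$.

The solutions with this splitting are therefore cut out on the plane $\pp(\Pi)$ by two conditions from \eqref{eq:table} of total codimension two. By Proposition~\ref{prop:gluing} the intersection is finite and reduced. By B\'ezout's theorem its cardinality is the product of the two degrees. Summing over the splittings and counting the cuts of each polypol gives
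\begin{align*}
(2,2\,|\,2,2):&& 20\cdot3\cdot3&=4\,\nu_{(2,2,2,2)},\\
(2,2\,|\,1,3):&& 20\cdot3\cdot3&=\nu_{(1,2,2,3)},\\
(1,2,1\,|\,4):&& 20\cdot3&=\nu_{(1,2,1,4)},\\
(1,1,2\,|\,4):&& 20\cdot9&=\nu_{(1,1,2,4)},\\
(1,3\,|\,1,3):&& 20\cdot3\cdot3&=2\,\nu_{(1,1,3,3)}+4\,\nu_{(1,3,1,3)}.
\end{align*}

It remains to separate the two types in the last line. There $F_i$ is divisible by a side $\ell_i$ of $\tau_i$. Then $\ell_i$ divides $c_i\beta_i$, and hence $c_i$. At the point $z=\cV(\ell_1,\ell_2)$ we obtain $l(z)m(z)=0$, while $m(z)\ne0$. So $z\in\cV(l,c_1)$ is a vertex. The two lines are therefore adjacent, and $\nu_{(1,3,1,3)}=0$.
\end{proof}

The two remaining types cannot be cut into quartic arcs. We treat them with splittings of type $(3,5)$, in the notation of Lemma~\ref{lem:35}. The pairs $(M,p)$ form an irreducible family of dimension $46$. So a condition of codimension at least two on block matrices, independent of the adapted basis, holds at no $p\in A$.

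We also note that $F_1=c_1a-lu^2$ has differential $c_1(p)\,da$ at $p$. So $F_1$ is singular at $p$ exactly when
\begin{equation}\label{eq:free}
l(p)\,m(p)=c_2(p).
\end{equation}
For fixed $(N,n)$ and fixed $(l,c_2)\ne0$, this is a nontrivial condition on the remaining entries $(a,u,m)$, as $p=\cV(a,u)$ and $m$ are arbitrary. Finally, \eqref{eq:add} and Lemma~\ref{lem:35}(1) show that, up to a nonzero scalar,
\begin{equation}\label{eq:transfer}
F_2=F_1\,s(p,\cdot)^2\quad\text{on }A .
\end{equation}

\subsection{The Type $(1,2,3,2)$}

\begin{prop}\label{prop:1232}
We have $\nu_{(1,2,3,2)}=90$.
\end{prop}

\begin{proof}
Consider the curve
\[
\Theta=\{(p,r,r')\in A^3\;:\;r+r'\le S_p\}.
\]
We number the factors $0,1,2$. As a scheme, $\Theta$ is the effective Cartier divisor $S_{02}-\Delta_{12}$ on the surface $S_{01}=S\times A$.

For any $r,r'\in A$, the product $\ell_{rr'}\,s(r,\cdot)\,s(r',\cdot)$ is a regular section of $\cO_A(3)$. It therefore defines a nonzero cubic form $F_1$. The forms $\ell_{rr'}$ arise from $\det(r,r',\cdot)$, which vanishes simply along $r=r'$. So $F_1$ is a section of $V_3\otimes(\theta(1)\boxtimes\theta(1))(-\Delta_{12})$.

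Over $\Theta$ both factors $s$ vanish at $p$, so $F_1.A\ge2p$. Thus $dF_1(p)$ is conormal to $A$, and the conormal bundle of $A$ is $\cO_A(-5)$. In this way $dF_1(p)$ defines a section $\psi$ on $\Theta$ of the line bundle
\[
\cL=\big(\cO_A(-2)\boxtimes\theta(1)\boxtimes\theta(1)\big)(-\Delta_{12}).
\]
By Appendix~\ref{app:180}, its degree is $180$.

For $(p,r,r')\in\Theta$, the section $s(p,\cdot)s(r,\cdot)$ of $\cO_A(2)$ has the effective divisor $(S_p-r)+(S_r-p)$. So it is the conic $q_r$. Consequently
\[
F_2:=\ell_{rr'}q_rq_{r'}
\]
satisfies \eqref{eq:transfer} and lies in $K_p$. Write $F_2=c_2\beta-lg$ and $c_1=lm-c_2$. Then $c_1a-lu^2$ is a nonzero multiple of $F_1$. So the zero scheme of $\psi$ is defined by \eqref{eq:free}.

The quintic $F_2$ depends only on $(N,n)$ and on the finitely many choices of $r,r'$ in $R$. Hence the block matrices that carry a zero of $\psi$, and for which $(N,n)$ lies in a given proper closed subset of $\cH_5$, have codimension at least two. At every zero of $\psi$ the block $(N,n)$ is therefore general. In particular $r\ne r'$, and $l$ avoids $R$ by \eqref{eq:chord}, so that $l\nmid c_2$. Thus the zero is a solution of type $(3\,|\,2,1,2)$.

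Conversely, every such solution has a general block $(N,n)$, by the proof of Proposition~\ref{prop:gluing}. It gives two zeros of $\psi$, one for each ordering of $r,r'$. So the zero scheme of $\psi$ is an \'etale double cover of the scheme of solutions, and it is finite and reduced. A polypol of type $(1,2,3,2)$ has a unique cut of the required kind. Hence $2\nu_{(1,2,3,2)}=180$.
\end{proof}

\subsection{The Type $(1,1,1,5)$}

Here we have to exclude boundaries containing a double line. For $(N,n)\in\cH_5$ put $\cG=V_1\beta+\C g$. We call a nonzero $F\in H^0(\cI_R^2(5))$ \emph{degenerate} if $F=\ell G$ with $\ell\in V_1$ and $G\in\cG$.

\begin{lem}\label{lem:deg}
A general $(N,n)\in\cH_5$ has no degenerate quintic. Outside a subset of codimension at least two in $\cH_5$, there are only finitely many up to scalars.
\end{lem}

\begin{proof}
Fix a smooth quintic $A=\cV(\alpha)$ containing $R$ as in Lemma~\ref{lem:35}. By a \emph{triple} we mean a subdivisor of $R$ of degree three that lies on a line. Call $(N,n)$ \emph{tame} if one of the following holds:
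\begin{enumerate}
\item $R$ has no triple;
\item $B$ is smooth, and $R$ is reduced with exactly one triple.
\end{enumerate}

\emph{Blocks that are not tame have codimension at least two.} Suppose that $\ell$ contains a triple. On $\ell$, the four cubic minors of $(N\,|\,n)$ are then multiples of a single binary cubic. So $(N\,|\,n)y_0\equiv0\pmod\ell$ for a constant vector $y_0\ne0$. For fixed $(y_0,\ell)\in\pp^3\times\pp(V_1)$, this imposes six independent linear conditions on $(N,n)$. Such blocks thus form an irreducible set of positive codimension.

A general member has $y_0=(y',1)$ and $n+Ny'=\ell w$, where $N$, $\ell$ and $w\in\C^3$ are general. Then $B$ is smooth and $R=\ell.B+\divi(w^\top\rho)$. The second summand is general in $|H+\varepsilon|$, so it consists of three distinct non-collinear points. As $\ell$ is general, we are in case (2). This proves the claim.

From now on let $(N,n)$ be tame. Each $G\in\cG$ vanishes on the divisor $2R$ of $A$. So $G\equiv\phi_G\,\alpha\pmod{\cI_R^2}$ for some $\phi_G\in H^0(\cO_R(-1))$. We have $\ell G\in\cI_R^2$ exactly when $\phi_G$ vanishes on the divisor $R-(R\cap\ell)$.

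\emph{If $G\ne0$, then $\phi_G$ vanishes on no subdivisor $R'\le R$ of degree five.} Otherwise $G\in\cI_{R'}^2$. Let $q$ be the conic through $R'$. We show that $G$ is a multiple of $q^2$.

If $R'$ has no triple, then $q$ is smooth. The quartic $G$ vanishes on a divisor of degree ten on $q$, so $G=qq'$. Then $q'$ contains $R'$ and is proportional to $q$.

If $R'$ has a triple, on a line $\ell_0$, then the other two points of $R'$ span a line $\ell_1$ that misses the triple. B\'ezout's theorem gives $\ell_0\mid G$, and then $\ell_1\mid G$. The remaining conic contains $R'$, so it is $q=\ell_0\ell_1$.

In either case $2\,q.A=G.A\ge2R$. So $R$ lies on a conic, a contradiction.

\emph{Finiteness.} By the previous step, a degenerate quintic $\ell G$ has $\deg(R\cap\ell)\ge2$. There are finitely many such lines. Suppose that one of them admits a pencil of quartics $G$. If $\deg(R\cap\ell)=2$, then for some member of the pencil $\phi_G$ vanishes on a subdivisor of degree five, which is impossible. Otherwise we are in case (2). The pencil then contains a member $\ell'\beta$, and $\ell\ell'\beta\in\cI_R^2$. Since $B$ is smooth, the conic $\ell\ell'$ contains $R$, which is again impossible.

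\emph{The general block.} Here a degenerate quintic $\ell G$ has $\ell=\ell_{rr'}$ for some $r,r'\in R$. The net of quintics singular on $R$ is base point free on the cubic surface and has degree one on the strict transform of $\ell_{rr'}$. So $\ell_{rr'}q_rq_{r'}$ is its only member containing this line. For this member $l$ avoids $R$, by \eqref{eq:chord}. For a degenerate quintic $\ell G$, however, $l$ is a multiple of $\ell$.
\end{proof}

\begin{prop}\label{prop:1115}
We have $\nu_{(1,1,1,5)}=90$.
\end{prop}

\begin{proof}
Let $U$ be the rank two bundle on $A$ whose fiber $U_p\subset V_1$ consists of the linear forms vanishing at $p$. The fivefold
\[
\cT=\pp(\Sym^2U)\times\pp(V_1)
\]
parametrizes triples $(p,[Q],[\ell])$ with $Q$ singular at $p$. For such a triple, $Q\ell\,s(p,\cdot)^2$ is a regular section of $\cO_A(5)$ that vanishes on $2S_p$. It thus defines an element of $K_p/\C\alpha$. Since $\phi(\alpha)=1$, applying $\phi$ gives an element of $H^0(\cO_{S_p})/\C$. As the triple varies, we obtain a section of the rank five bundle $\cF\otimes\cO_\cT(1,1)$, where
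\[
\cF=(\pi_*\cO_S/\cO_A)\otimes\theta^{2}
\]
and $\pi\colon S\to A$ is the first projection. The factor $\theta^2$ records the dependence of $s(p,\cdot)^2$ on $p$. By Appendix~\ref{app:90}, the top Chern number is $90$.

The section vanishes exactly when the class in $K_p/\C\alpha$ lifts to some $F_2\in\ker\phi=H^0(\cI_R^2(5))$, and this lift is unique. By Lemma~\ref{lem:35}(2) and \eqref{eq:transfer}, the zero scheme therefore parametrizes the following data: a point $p$, a triple $(l,c_1,c_2)$ up to scaling with $c_1+c_2=lm$ and $F_2\in\cI_R^2$, and a factorization $F_1=Q\ell$ of the nonzero cubic $F_1$.

Suppose that $l=0$ or $l\mid c_2$ at some zero. If $l\neq0$ and $c_2=lm'$, then $F_2=l(m'\beta-g)$. If $l=0$, then $c_2a=-Q\ell$, so $c_2$ is a product of linear forms and $F_2=c_2\beta$. In both cases $F_2$ is degenerate. In addition \eqref{eq:free} holds. By Lemma~\ref{lem:deg}, these two conditions together have codimension at least two. So they hold at no $p\in A$.

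Every zero thus gives a solution of type $(1,1,1\,|\,5)$, and every solution arises in this way. By Proposition~\ref{prop:gluing} the triangle $Q\ell$ is nodal, so $\ell(p)\ne0$. On the locus $\ell(p)\ne0$, the map $([Q],[\ell])\mapsto[Q\ell]$ is an isomorphism onto an open subset of its image. Hence the zero scheme is isomorphic to the scheme of solutions, and it consists of $90$ reduced points. A polypol of type $(1,1,1,5)$ has a unique cut of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The numbers $\nu_\bd$ are given by Propositions~\ref{prop:44}, \ref{prop:1232} and \ref{prop:1115}, and the polypols are nodal by Proposition~\ref{prop:gluing}. By Lemma~\ref{lem:2080} and the discussion following it, the counts hold for each of the $2080$ even theta characteristics of a general quintic. By Proposition~\ref{prop:adjoint}, every polypol with this adjoint determines one of them. Finally, the sides of a polypol are distinct, so an unlabeled polypol has exactly $o_\bd$ labelings of type $\bd$.
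\end{proof}

\appendix

\section{Computations Accompanying Theorem~\ref{thm:main}}\label{app}

\subsection{The Number of Splittings}\label{app:20}

Put $h=c_1(\cU_1^*)$ and $w=c_2(\cU_1^*)$, and let $\gamma_i$ be the part of degree $i$ in $(1+h+w)^3$. Then
\[
\gamma_2=3h^2+3w,\qquad\gamma_3=h^3+6hw,\qquad\gamma_4=3h^2w+3w^2 .
\]
If $y_1,y_2$ are the Chern roots of $\cU_2^*$, then the top Chern class of $\cU_1^*\otimes\cU_2^*\otimes V_1$ is
\[
\prod_{j=1}^2\ \sum_{i=0}^6\gamma_i\,y_j^{6-i}.
\]
Integration over the second Grassmannian multiplies by $y_1-y_2$ and extracts the coefficient of $y_1^4y_2^3$. This leaves
\[
\gamma_3^2-\gamma_2\gamma_4=h^6+3h^4w+18h^2w^2-9w^3 .
\]
On $\mathrm{Gr}(2,5)$ we have $h^6=5$, $h^4w=2$ and $h^2w^2=w^3=1$. The result is $5+6+18-9=20$.

\subsection{The Degree of $\cL$}\label{app:180}

Write $f_i$ for the class of a fiber of the $i$-th projection of a power of $A$. Both $\theta$ and $H$ have degree five, and $\Delta^2=-10$. On $A\times A$ we have $S\equiv5f_0+5f_1+\Delta$, so
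\[
S\cdot f_i=6,\qquad S^2=60 .
\]
On $A^3$ the class of $\Theta$ is $S_{01}(S_{02}-\Delta_{12})$. Therefore $f_i\cdot\Theta=36-6=30$ for $i=0,1,2$. Restricting to $\Delta_{12}\cong A\times A$ gives
\[
\Delta_{12}\cdot\Theta=S\cdot(S+10f_1)=120 .
\]
Since $\cL\equiv-10f_0+10f_1+10f_2-\Delta_{12}$, its degree on $\Theta$ is $300-120=180$.

\subsection{The Chern Number on $\cT$}\label{app:90}

The canonical class of $A\times A$ is numerically $10f_0+10f_1$. By adjunction $\chi(\cO_S)=-\frac12(60+120)=-90$. Hence
\[
\deg\pi_*\cO_S=\chi(\cO_S)-6\chi(\cO_A)=-60,\qquad\deg\cF=-60+5\cdot10=-10 .
\]
Let $\zeta$ and $\eta$ be the relative hyperplane class of $\pp(\Sym^2U)$ and the hyperplane class of $\pp(V_1)$. Let $f$ be the class of a fiber of $\cT\to A$. Since $\deg U=-5$ and $\deg\Sym^2U=-15$, we have $\zeta^3\eta^2=15$ and $f\zeta^2\eta^2=1$. Thus
\[
c_5\big(\cF\otimes\cO_\cT(1,1)\big)=(\zeta+\eta)^5-10f(\zeta+\eta)^4=10\cdot15-10\cdot6=90 .
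\]

\end{document}
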